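\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Global Uniqueness for the Mean Field Games System with Unknown Diffusion and Payoffs from Initial and Terminal Densities Only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second order mean field games system (MFGS) is studied in a bounded domain, with the quadratic Hamiltonian generated by the diffusion matrix. This matrix, the interaction term and the terminal payoff are all unknown, and the value function is never observed. The data are the pairs of initial and terminal densities of equilibria. It is proved that these pairs determine the diffusion matrix, the whole history of every equilibrium, and both payoffs up to changes which do not affect the equilibria. The interaction term may be both local and nonlocal, and it is either independent of time or analytic in time. Monotonicity, uniqueness of equilibria, analyticity in the density and a known background solution are not required. The proof uses a Carleman weight to construct perturbations of the initial density which have almost disappeared at the terminal time.
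\end{abstract}

\textbf{Key Words}: mean field games system, retrospective analysis, coefficient inverse problem, density data, Carleman estimates, global uniqueness

\textbf{2020 MSC codes}: 35R30, 35Q89, 91A16

\section{Introduction}

The subject of this paper is the retrospective analysis of a mean field game whose rules are unknown. Klibanov and Averboukh \cite{KA} proved that, in a known game, the terminal payoff and the initial and terminal densities of agents determine the realized equilibrium with Lipschitz stability. An outside observer can measure the two densities, but the payoffs and the value function are private to the agents. We show that the two densities are enough if the game is observed for varying initial densities. They determine both the equilibria and the game itself.

The MFGS goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Uniqueness theorems for its inverse problems form two groups. The first group deals with a single equilibrium and relies on Carleman estimates, see \cite{ILY,K,KA,KLL} and the book \cite{KL}. The second group uses many measurements. It was initiated by Liu, Mou and Zhang \cite{LMZ}, who recover the costs from the map which sends the initial density to the initial value function. Their costs are analytic in the density, and their method is a repeated linearization at a known solution. See \cite{LZ,RSWZ} for further results. In all these theorems the data contain values of the value function. We know of no earlier uniqueness theorem for the coefficients of the MFGS in which only the initial and terminal densities are given.

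Outside of mean field games, the closest results concern a time homogeneous reversible diffusion observed at a fixed time lag \cite{GHR,N}. There the transition operator is a function of the generator, and the spectral theorem applies. In our case the drift is an unknown function of time even if the game is autonomous, and the system is a nonlinear forward-backward one. An initial-to-final problem for the linear Schr\"odinger equation in $\R^n$ was solved in \cite{CR}.

Our method is as follows. We construct perturbations of an equilibrium which decay like $e^{-\Lambda t}$, where $\Lambda$ is large. If two games have the same data, then the same perturbation of the initial density must decay at this rate in both of them. By a Carleman estimate, certain multiplication operators are then almost diagonal in the eigenbasis of the diffusion operator. We prove that only constants have this property.

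Several ingredients are borrowed. Linearization of the data is due to Isakov \cite{I}. The use of special solutions in an integral identity follows Sylvester and Uhlmann \cite{SU}, and the successive recovery of Taylor coefficients follows Kohn and Vogelius \cite{KV}. The Hopf--Cole variables for the MFGS can be found in \cite{G}. Weighted estimates for abstract evolution equations go back to Agmon and Nirenberg \cite{AN}. Finally, a version of the stability estimate of \cite{KA} is what allows us to linearize when equilibria are not unique.

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected domain with a smooth boundary and the outward normal $\nu$. Let $T>0$, $Q_T=\Omega\times(0,T)$ and $S_T=\partial\Omega\times(0,T)$. For the value function $v$ and the density $m$ we consider the system
\begin{equation}
\begin{aligned}
&v_t+\nabla\cdot(a\nabla v)+a\nabla v\cdot\nabla v+F[m(t)](x,t)=0 &&\text{in }Q_T,\\
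&m_t-\nabla\cdot(a\nabla m)+2\nabla\cdot(m\,a\nabla v)=0 &&\text{in }Q_T,\\
&a\nabla v\cdot\nu=a\nabla m\cdot\nu=0 &&\text{on }S_T,\\
&v(T)=G[m(T)] &&\text{in }\Omega.
\end{aligned}\tag{1.1}
\end{equation}
Here $m(t)=m(\cdot,t)$, and $a\in C^\infty(\overline\Omega)$ is a symmetric positive definite matrix function. The payoffs are
\begin{equation}
\begin{aligned}
F[m](x,t)&=F\Big(x,t,\int_\Omega K(x,x')m(x')\,dx',\,m(x)\Big),\\
G[m](x)&=G\Big(x,\int_\Omega K(x,x')m(x')\,dx',\,m(x)\Big).
\end{aligned}\tag{1.2}
\end{equation}
The kernel $K$ is continuous on $\overline\Omega\times\overline\Omega$ and takes values in some $\R^d$. The functions $F(x,t,y,z)$ and $G(x,y,z)$ are $C^\infty$ for $(x,t)\in\overline Q_T$, $y\in\R^d$, $z>0$. Our only sign condition is
\begin{equation}
z\,G_z(x,y,z)<1. \tag{1.3}
\end{equation}
It holds automatically if $G$ is a fixed function $v_T(x)$, or is purely nonlocal, or penalizes congestion. We call $\mathcal G=(a,K,F,G)$ a \emph{game}. The system of \cite{KA} with a constant coefficient $\varkappa\ne0$ is the case $a=\beta I$, $G=v_T$, after the value function and the payoffs are multiplied by $\varkappa^2/(2\beta)$.

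Let $\mathcal P$ be the set of probability densities in $C^1(\overline\Omega)$ which are positive on $\overline\Omega$, with the $C^1$ topology. An \emph{equilibrium} is a solution of (1.1) such that $v,m\in C(\overline Q_T)$, $m>0$, $m(0)\in\mathcal P$, and $v,m\in W^{2,1}_r(\Omega\times(\delta,T-\delta))$ for all $r<\infty$ and $\delta>0$. For an open set $\mathcal O\subset\mathcal P$ our data are
\begin{equation}
\mathcal D(\mathcal G,\mathcal O)=\big\{(m(0),m(T)):\ (v,m)\text{ is an equilibrium of }\mathcal G,\ m(0)\in\mathcal O\big\}. \tag{1.4}
\end{equation}
Since one initial density may start many equilibria, this is a relation rather than a map. Our main result, Theorem 4.1, says that (1.4) determines the game.

Section 2 contains two spectral lemmata. Section 3 gives the special solutions and two Carleman estimates. The uniqueness theorem is stated and proved in section 4. Section 5 describes the game behind (1.1) and shows that equilibria exist when the payoffs are bounded.

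\section{Two Spectral Lemmata}

Let $\A=-\nabla\cdot(a\nabla)$ with the boundary condition of (1.1). This operator is self-adjoint and nonnegative in $L_2(\Omega)$, and it has a compact resolvent. Its spectral projectors are denoted by $\Pi_I$, $\Pi_{\le\Lambda}$, and so on. The symbol $\|\cdot\|$ stands for the Hilbert space norm or the corresponding operator norm. A function is identified with the operator of multiplication by it. Functions are complex valued in this section, which does not change the norms of real operators.

\textbf{Lemma 2.1.} \emph{Let $\xi\in\R^n$ and $\chi\in C_c(\Omega)$, and let $s_1<a(x)\xi\cdot\xi<s_2$ on the support of $\chi$. Put $\chi_\tau=\chi e^{i\tau\xi\cdot x}$. Then}
\[
\|\chi_\tau-\Pi_{[s_1\tau^2,s_2\tau^2]}\chi_\tau\|\to0\quad\text{as }\tau\to\infty .
\]

\textbf{Proof.} Consider the self-adjoint operators $A_\tau=\tau^{-2}e^{-i\tau\xi\cdot x}\A e^{i\tau\xi\cdot x}$ and $A_\infty=a\xi\cdot\xi$. For $\rho\in C_c^\infty(\Omega)$ we have $A_\tau\rho\to A_\infty\rho$, and therefore $(A_\tau\pm i)^{-1}(A_\infty\pm i)\rho\to\rho$. Hence the resolvents converge strongly. By the Stone--Weierstrass theorem, $\theta(A_\tau)\chi\to\theta(A_\infty)\chi$ for every $\theta\in C_c(\R)$. It remains to take $\theta$ supported in $[s_1,s_2]$ and such that $\theta(A_\infty)\chi=\chi$. $\square$

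\textbf{Lemma 2.2.} \emph{Let $q\in C(\overline\Omega)$ be real valued, and let $\mathcal K$ be a Hilbert--Schmidt operator. Assume that}
\begin{equation}
\|\Pi_I(q+\mathcal K)\Pi_J\|\le C\ell^{-1/2} \tag{2.1}
\end{equation}
\emph{for all $\ell\ge1$ and all intervals $I,J\subset[0,\infty)$ of length $\ell$ such that $I$ lies to the left of $J$ and $\ell\le\operatorname{dist}(I,J)\le2\ell$. Then $q$ is constant.}

\textbf{Remark 2.1.} \emph{Step 1 below uses a known link between the off-diagonal decay of a matrix and its continuity under a group of conjugations, see \cite{GK}. Step 2 is standard geometric optics.}

\textbf{Proof.} \textbf{Step 1.} We show that
\begin{equation}
\|e^{is\A}q\,e^{-is\A}-q\|\to0\quad\text{as }s\to0. \tag{2.2}
\end{equation}
Let $e_j$ be an orthonormal eigenbasis of $\A$, with eigenvalues $\lambda_j$. Only the entries $\langle\mathcal Ke_l,e_j\rangle$ with $\lambda_j<\lambda_l$ enter (2.1). We may thus replace $\mathcal K$ by a self-adjoint Hilbert--Schmidt operator with the same such entries. Then $B=q+\mathcal K$ is self-adjoint, and (2.1) also holds when $I$ lies to the right of $J$.

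For $\ell=1,2,4,\dots$ let $I_j=[j\ell,(j+1)\ell)$ and
\[
B_\ell=\sum_{|j-l|\le1}\Pi_{I_j}B\,\Pi_{I_l}.
\]
Blocks with a fixed value of $j-l$ form an orthogonal sum, whose norm is the supremum of their norms. The difference $B_{2\ell}-B_\ell$ consists of blocks $\Pi_{I_j}B\Pi_{I_l}$ with $|j-l|\in\{2,3\}$. Hence $\|B_{2\ell}-B_\ell\|\le4C\ell^{-1/2}$. Therefore $B_\ell$ converges in norm, and the matrix entries show that the limit is $B$.

When a block of $B_\ell$ is conjugated by $e^{is\A}$, we may subtract from $\A$ any number in $I_j$. This gives
\[
\|e^{is\A}B_\ell e^{-is\A}-B_\ell\|\le9|s|\,\ell\,\|B\|.
\]
Thus (2.2) holds with $B$ in place of $q$. It also holds for the compact operator $\mathcal K$, because $e^{is\A}$ is strongly continuous. Subtracting, we get (2.2).

\textbf{Step 2.} Fix $x_0\in\Omega$ and $\xi$ with $a(x_0)\xi\cdot\xi=1$. Near $x_0$ there is a smooth real function $\Phi$ with $a\nabla\Phi\cdot\nabla\Phi=1$ and $\nabla\Phi(x_0)=\xi$. Put $b=2a\nabla\Phi$. Let $\chi_0$ be a real smooth function supported in a small neighborhood of $x_0$. For small $|\sigma|$ solve
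\[
\partial_\sigma\chi+b\cdot\nabla\chi+\tfrac12(\nabla\cdot b)\chi=0,\qquad\chi(x,0)=\chi_0(x).
\]
The function $\omega(s)=e^{i\tau\Phi-i\tau^2s}\chi(\cdot,\tau s)$ has compact support in $\Omega$ and satisfies
\[
i\omega_s-\A\omega=e^{i\tau\Phi-i\tau^2s}\,\nabla\cdot(a\nabla\chi).
\]
Hence $\|e^{-is\A}\omega(0)-\omega(s)\|\le C|s|$ as long as $|\tau s|$ is small. Set $s=\sigma/\tau$ and let $\tau\to\infty$. By (2.2),
\[
\int_\Omega q\,\chi^2(x,\sigma)\,dx=\int_\Omega q\,\chi_0^2\,dx .
\]
Differentiation at $\sigma=0$ gives $\int q\,\nabla\cdot(b\chi_0^2)\,dx=0$. By polarization, $b\cdot\nabla q=0$ near $x_0$ in the sense of distributions. Taking $n$ linearly independent vectors $\xi$, we obtain $\nabla q=0$ near $x_0$. Since $\Omega$ is connected, $q$ is constant. $\square$

\section{Special Solutions and Two Carleman Estimates}

In this section $\mathcal H$ is a separable Hilbert space, and $\bA$ is a self-adjoint operator in $\mathcal H$ with an orthonormal eigenbasis. Its eigenvalues $\lambda_j$ may be unbounded in both directions. Its spectral projectors are denoted by $\bP_I$. The operators $\bB(t)$ are strongly measurable in $t$, and $\|\bB(t)\|\le M$.

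Let $g\in L_2(0,T;\mathcal H)$. A solution of $U'+\bA U=g$ is a function $U\in C([0,T];\mathcal H)$ whose coordinates satisfy the corresponding scalar equations. If also $\eta'-\bA\eta=\tilde g$, then summation over the coordinates gives
\begin{equation}
\langle U,\eta\rangle\big|_0^T=\int_0^T\big(\langle g,\eta\rangle+\langle U,\tilde g\rangle\big)\,dt. \tag{3.1}
\end{equation}

\subsection{Special solutions}

\textbf{Theorem 3.1.} \emph{For every $\Lambda\in\R$ and every $g\in L_2(0,T;\mathcal H)$, the equation $V'+\bA V=\bB V+g$ has a solution such that}
\begin{equation}
\max_t e^{\Lambda t}\|V(t)\|\le C\|e^{\Lambda t}g\|_{L_2(0,T;\mathcal H)},\qquad C=C(M,T). \tag{3.2}
\end{equation}
\emph{Next, fix $\Lambda_0$, put $\bP_-=\bP_{\le\Lambda_0}$ and $\bP_+=\bP_{>\Lambda_0}$, and let $R:\bP_+\mathcal H\to\bP_-\mathcal H$ be bounded. There is $\Lambda_1>\Lambda_0$ such that, for $\Lambda\ge\Lambda_1$ and $\zeta\in\bP_-\mathcal H$, one can in addition require}
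\begin{equation}
\bP_-V(T)=R\,\bP_+V(T)+\zeta. \tag{3.3}
\end{equation}
\emph{In this case $Ce^{\Lambda T}\|\zeta\|$ is added to the right hand side of (3.2), and $C$ depends also on $\|R\|$.}

\textbf{Proof.} We use the weight $e^{\varphi}$ with $\varphi(t)=\Lambda t-\kappa t^2/2$. The number $\kappa>0$ is fixed so that $M(2\pi/\kappa)^{1/2}\le1/4$. The function $Z=e^\varphi V$ must satisfy
\[
Z'+(\bA-\Lambda+\kappa t)Z=h,\qquad h=\bB Z+e^\varphi g.
\]

\textbf{Step 1.} First regard $h$ as given. Put $\rho_j(t)=\lambda_j-\Lambda+\kappa t$, and let $t_j$ be the point of $[0,T]$ nearest to the zero of $\rho_j$. Define the solution $Sh$ by its coordinates
\[
z_j(t)=\int_{t_j}^t\exp\Big(-\int_s^t\rho_j(r)\,dr\Big)h_j(s)\,ds .
\]
We have $\rho_j\ge0$ on $(t_j,T]$ and $\rho_j\le0$ on $[0,t_j)$. Hence, for $s$ between $t_j$ and $t$, the exponential is at most $e^{-\kappa(t-s)^2/2}$. The inequalities of Young and Cauchy--Schwarz give
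\[
\|Sh\|_{L_2}\le(2\pi/\kappa)^{1/2}\|h\|_{L_2},\qquad\sum_j\max_t|z_j(t)|^2\le T\|h\|_{L_2}^2 .
\]
In particular, $Sh$ is continuous. The map $Z\mapsto S(\bB Z+e^\varphi g)$ is a contraction of $L_2(0,T;\mathcal H)$. Its fixed point satisfies $\max\|Z\|\le C\|e^\varphi g\|_{L_2}$. Since $|\varphi(t)-\Lambda t|\le\kappa T^2/2$, this is (3.2).

\textbf{Step 2.} Let $\Lambda\ge\Lambda_1=\Lambda_0+\kappa T+\gamma$, where $\gamma>0$. If $\lambda_j\le\Lambda_0$, then $\rho_j\le-\gamma$ and $t_j=T$. Thus $(Sh)(T)\in\bP_+\mathcal H$. For $\zeta\in\bP_-\mathcal H$, let $W\zeta$ be the solution with $h=0$ and the terminal value $\zeta$. Then $\|(W\zeta)(t)\|\le e^{-\gamma(T-t)}\|\zeta\|$. Put
\[
\tilde Sh=Sh+W\big(R\,(Sh)(T)\big).
\]
The norm of $\tilde S-S$ in $L_2(0,T;\mathcal H)$ is at most $(T/2\gamma)^{1/2}\|R\|$. Choose $\gamma$ so that $M\|\tilde S\|\le1/2$. The fixed point of
\[
Z\mapsto\tilde S(\bB Z+e^\varphi g)+e^{\varphi(T)}W\zeta
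\]
gives the required solution. $\square$

\textbf{Corollary 3.1.} \emph{Let $\Lambda\in\R$, $D\ge1$, $f\in\bP_{\ge\Lambda+D}\mathcal H$ and $f^*\in\bP_{\le\Lambda-D}\mathcal H$. The equations $U'+\bA U=\bB U$ and $\eta'-\bA\eta=-\bB^*\eta$ have solutions such that}
\begin{align}
\|U(t)-e^{-t\bA}f\|&\le CD^{-1/2}e^{-\Lambda t}\|f\|, \tag{3.4}\\
\|\eta(t)-e^{t\bA}f^*\|&\le CD^{-1/2}e^{\Lambda t}\|f^*\|. \tag{3.5}
\end{align}
\emph{For $\Lambda\ge\Lambda_1$ one can also require $\bP_-U(T)=R\,\bP_+U(T)$. The constant $C$ does not depend on $\Lambda$ and $D$.}

\textbf{Proof.} Put $U=e^{-t\bA}f+V$. Apply Theorem 3.1 with $g=\bB e^{-t\bA}f$ and, if the terminal condition is required, with $\zeta=Re^{-T\bA}f$. Then (3.4) follows from $e^{\Lambda t}\|e^{-t\bA}f\|\le e^{-Dt}\|f\|$. To get (3.5), replace $\bA,\bB,\Lambda$ by $-\bA,-\bB^*,-\Lambda$. $\square$

\subsection{Two Carleman estimates}

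\textbf{Theorem 3.2.} \emph{Let $U'+\bA U=g$, where $\|g(t)\|\le M\|U(t)\|$. There is $C=C(M,T)$ such that, for all $\Lambda\in\R$ and $D\ge1$,}
\begin{align}
\|e^{\Lambda t}U\|_{L_2(0,T;\mathcal H)}&\le C\big(\|U(0)\|+e^{\Lambda T}\|U(T)\|\big), \tag{3.6}\\
\|\bP_{\le\Lambda-D}U(0)\|&\le CD^{-1/2}\big(\|U(0)\|+e^{\Lambda T}\|U(T)\|\big). \tag{3.7}
\end{align}
\emph{In particular, $U(0)=0$ implies $U\equiv0$.}

\textbf{Proof.} Write $g=\bB U$ with operators $\bB(t)$ of rank at most one and norm at most $M$. Theorem 3.1 provides a solution of $\eta'-\bA\eta=-\bB^*\eta+e^{2\Lambda t}U$ with $\|\eta(t)\|\le Ce^{\Lambda t}\|e^{\Lambda\cdot}U\|_{L_2}$. By (3.1), $\|e^{\Lambda t}U\|_{L_2}^2=\langle U,\eta\rangle|_0^T$, which gives (3.6).

Next, take $\eta$ from (3.5) with $f^*=\bP_{\le\Lambda-D}U(0)$. Then (3.7) follows from $\langle U(0),\eta(0)\rangle=\langle U(T),\eta(T)\rangle$. For the last assertion, divide (3.6) by $e^{\Lambda T}$ and let $\Lambda\to-\infty$. $\square$

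\section{Global Uniqueness}

\textbf{Theorem 4.1.} \emph{Let $\mathcal G_j=(a_j,K_j,F_j,G_j)$, $j=1,2$, be two games. Let $\mathcal O\subset\mathcal P$ be a nonempty open set, each element of which starts at least one equilibrium of $\mathcal G_1$. Assume that}
\begin{equation}
\mathcal D(\mathcal G_1,\mathcal O)=\mathcal D(\mathcal G_2,\mathcal O). \tag{4.1}
\end{equation}
\emph{Then $a_1=a_2$, and $(F_1[m]-F_2[m])(x,0)$ is independent of $x$ for every $m\in\mathcal O$.}

\emph{Assume, in addition, one of the following two conditions:}
\begin{itemize}
\item[(i)] \emph{$\mathcal O=\mathcal P$, and $F_1,F_2$ are independent of $t$ or, more generally, real analytic in $t\in[0,T]$;}
\item[(ii)] \emph{$F_1,F_2$ are real analytic in $(t,y,z)$, while $\mathcal O$ may be arbitrarily small.}
\end{itemize}
\emph{Then:}
\begin{itemize}
\item[(a)] \emph{$(F_1[m]-F_2[m])(x,t)$ is independent of $x$ for all $m\in\mathcal P$ and $t\in[0,T]$;}
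\item[(b)] \emph{$G_1[m_T]-G_2[m_T]$ is independent of $x$ for every pair $(m_0,m_T)$ in (4.1);}
\item[(c)] \emph{the equilibria of the two games with $m(0)\in\mathcal O$ have the same pairs $(\nabla v,m)$ in $Q_T$, and each such pair is determined by $(m(0),m(T))$.}
\end{itemize}

\textbf{Remarks 4.1:}
\begin{enumerate}
\item \emph{The existence assumption holds for every $\mathcal O$ if the payoffs are bounded, see Theorem 5.1. No growth condition is used otherwise.}
\item \emph{A term of a payoff which is independent of $x$ does not change the behavior of agents, so it cannot be recovered. In the notation of \cite{KA}, with a constant $\varkappa$, we recover $\beta$ and, up to such terms, $\varkappa^2F$ and $\varkappa^2v_T$.}
\item \emph{The theorem fails in the whole space. In $\R^n$ compare the game $a=I$, $F=-|x|^2$, $G=\frac12|x|^2\tanh T$ with the game $a=\frac{\sinh 2T}{2T}I$, $F=G=0$. By Mehler's formula, in both games $m(T)$ is the convolution of $m(0)$ with the centered Gaussian of covariance $(\sinh2T)I$.}
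\item \emph{The same matrix $a$ must appear in the diffusion and in the Hamiltonian. Thus a variable $\varkappa(x)$ with a constant $\beta$ is not covered. We also do not claim a stability estimate for the coefficients.}
\end{enumerate}

\subsection{The Hopf--Cole variables}

We use the following standard facts \cite{Lu,O}. The semigroup $e^{-t\A}$ is positive, contractive, compact and analytic, both in $C(\overline\Omega)$ and in $L_2(\Omega)$. For $0<t\le T$,
\begin{equation}
\begin{gathered}
\|e^{-t\A}p\|_{C^1}\le Ct^{-1/2}\|p\|_\infty,\qquad
\|e^{-t\A}p-p\|_\infty\le Ct^{1/2}\|p\|_{C^1},\\
\|\A^Ne^{-t\A}p\|_\infty\le C_Nt^{-N}\|p\|_\infty .
\end{gathered}\tag{4.2}
\end{equation}
The Duhamel integral is a compact operator both in $C(\overline Q_T)$ and in $C([0,T];L_2(\Omega))$.

For an equilibrium put $\phi=e^v/\int_\Omega e^v\,dx$, $\psi=m/\phi$ and $Y=(\psi,\phi)$. For an arbitrary positive continuous pair $Y$ define
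\[
\bar m=\frac{\psi\phi}{\int\psi\phi},\qquad
\hat F=F[\bar m]-\frac{\int F[\bar m]\,\phi}{\int\phi},\qquad
\mathcal N_F(t,Y)=(\hat F\psi,\,-\hat F\phi),
\]
where the integrals are over $\Omega$. The map $\mathcal N_F$ is linear in $F$. It vanishes if $F[m]$ is independent of $x$ for all $m\in\mathcal P$. Put also $\Gamma[m]=e^{G[m]}/\int e^{G[m]}$.

Let $\mathcal H=L_2(\Omega)^2$ and $\bA=\operatorname{diag}(\A,-\A)$. A direct computation turns (1.1) into
\begin{equation}
Y'+\bA Y=\mathcal N_F(t,Y),\qquad\phi(T)=\Gamma[m(T)],\qquad\int m(T)=1, \tag{4.3}
\end{equation}
where $m=\psi\phi$. With $p=\psi(0)$, the integral form of the first two relations is
\begin{equation}
\begin{aligned}
\psi(t)&=e^{-t\A}p+\int_0^te^{-(t-s)\A}\hat F\psi\,ds,\\
\phi(t)&=e^{-(T-t)\A}\Gamma[m(T)]+\int_t^Te^{-(s-t)\A}\hat F\phi\,ds .
\end{aligned}\tag{4.4}
\end{equation}
By (4.2), $\phi(t)$ is bounded in $C^1$ for $t\le T/2$. Hence $m(0)\in C^1$ if and only if $p\in C^1$, and in this case
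\begin{equation}
\|Y(t)-Y(0)\|_\infty\le Ct^{1/2}. \tag{4.5}
\end{equation}

Conversely, let $Y$ be a positive continuous solution of (4.3) with $p\in C^1$. Both $\int\phi$ and $\int m$ are conserved, so they equal $1$. We get an equilibrium by setting $v=\log\phi+c(t)$, where $c'=-\int F[m]\phi$ and $c(T)=\log\int e^{G[m(T)]}$. From now on equilibria are identified with such pairs $Y$. They carry the topology of the norm $\|Y\|_\infty+\|\psi(0)\|_{C^1}$. By (4.2) and (4.4), the density $m(0)\in\mathcal P$ depends continuously on the equilibrium.

Fix an equilibrium $Y$. The derivative $\bB(t)$ of $\mathcal N_F(t,\cdot)$ at $Y(t)$ is
\begin{equation}
\bB(t)=\begin{pmatrix}\hat F+mF_z&\psi^2F_z\\-\phi^2F_z&-\hat F-mF_z\end{pmatrix}+\mathcal K(t), \tag{4.6}
\end{equation}
where $\mathcal K(t)$ is a matrix of integral operators with continuous kernels. Similarly, the derivative $\Gamma'$ at $m(T)$ is the sum of $\phi(T)G_z$ and such an integral operator.

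For $U=(w,u)$ we write $\mu=\phi w+\psi u$, which is the variation of the density. With the coefficients taken at $t=T$, define
\[
\mathcal T=\Big\{(w,u)\in\mathcal H:\ u=\Gamma'\mu,\ \int\mu=0\Big\}.
\]
Let $\mathcal L(Y)$ be the space of solutions of $U'+\bA U=\bB U$ with $U(T)\in\mathcal T$.

\subsection{Linearization of the data}

Estimate (4.8) of the next lemma is the form which the Lipschitz stability of \cite{KA} takes in our setting.

\textbf{Lemma 4.1.} \emph{Let $U=(w,u)$ be either an element of $\mathcal L(Y)$ or the difference of two equilibria of one game. In the second case let $\mu$ be the difference of their densities. There are $C$ and $D_0$ such that, for $\Lambda\ge D\ge D_0$,}
\begin{gather}
\|u(0)\|+\|\Pi_{\le\Lambda-D}w(0)\|\le CD^{-1/2}\big(\|\mu(0)\|+e^{\Lambda T}\|\mu(T)\|\big), \tag{4.7}\\
\max_t\|U(t)\|\le C\big(\|\mu(0)\|+\|\mu(T)\|\big). \tag{4.8}
\end{gather}
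\emph{The constants depend only on the game and on positive upper and lower bounds for the components of the equilibria involved.}

\textbf{Proof.} Theorem 3.2 applies in both cases. The relation $m=\psi\phi$ and the terminal condition give
\begin{equation}
\|U(0)\|\le C\big(\|\mu(0)\|+\|u(0)\|\big),\qquad\|U(T)\|\le C\|\mu(T)\|. \tag{4.9}
\end{equation}
Since $\Lambda-D\ge0$, we have $\bP_{\le\Lambda-D}U=(\Pi_{\le\Lambda-D}w,u)$. Substitute (4.9) in (3.7). For large $D$ the term with $\|u(0)\|$ on the right is absorbed, and we get (4.7). Taking $\Lambda=D=D_0$, we bound $\|U(0)\|$ by the right hand side of (4.8). Now (4.8) follows from (3.6) with $\Lambda=0$ and the Duhamel formulas. $\square$

\textbf{Lemma 4.2.} \emph{Let $Y$ be an equilibrium.}
\begin{itemize}
\item[(1)] \emph{For some $\Lambda_0\ge0$, the space $\mathcal T$ contains the graph of a bounded operator $R:\bP_{>\Lambda_0}\mathcal H\to\bP_{\le\Lambda_0}\mathcal H$.}
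\item[(2)] \emph{Call $U$ tangent if there are equilibria $Y^\varepsilon=Y+\varepsilon U+o(\varepsilon)$. Tangent elements are dense in $\mathcal L(Y)$ in the norm of $C([0,T];\mathcal H)$.}
\end{itemize}

\textbf{Proof.} \textbf{Step 1.} In this step all coefficients are taken at $t=T$. For $f\in\Pi_{>\Lambda_0}L_2(\Omega)$ put
\[
\mu=\phi\Big(f-\int\phi f\Big),\qquad u=\Gamma'\mu,\qquad w=\frac{\mu-\psi u}{\phi}.
\]
Then $(w,u)\in\mathcal T$, and $w=(1-mG_z)f+\mathcal K_0f$ with a fixed compact operator $\mathcal K_0$. If $\Lambda_0$ is large, then (1.3) gives $\langle w,f\rangle\ge c\|f\|^2$ with $c>0$. By the Lax--Milgram lemma, the map $f\mapsto\Pi_{>\Lambda_0}w$ is invertible. Since $\bP_{>\Lambda_0}(w,u)=(\Pi_{>\Lambda_0}w,0)$, this proves (1).

\textbf{Step 2.} Let $\mathcal X=C(\overline Q_T)^2$ and $\mathcal X_2=C([0,T];\mathcal H)$. Define $\Theta(Y,p)\in\mathcal X\times\R$ as follows. Its first component is the difference of the two sides of (4.4), and its second component is $\int m(T)-1$. This is a $C^1$ map of positive $Y\in\mathcal X$ and $p\in C^1(\overline\Omega)$. Its zeros are the equilibria.

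The derivative of $\Theta$ extends to $\mathcal X_2\times L_2(\Omega)$. The kernel of this extension consists of the pairs $(U,w(0))$ with $U\in\mathcal L(Y)$. Up to compact terms, the first component of $L=\partial_Y\Theta$ is
\[
(w,u)\mapsto\Big(w,\ u-e^{-(T-t)\A}\big[G_z(\phi^2w+mu)\big]_{t=T}\Big).
\]
By (1.3), this map is invertible both in $\mathcal X$ and in $\mathcal X_2$. Hence $L$ is a Fredholm operator of index $-1$ in both settings.

The space $\mathcal X$ is dense in $\mathcal X_2$. So, in passing from $\mathcal X$ to $\mathcal X_2$, the kernel of $L$ can only grow and the annihilator of its range can only shrink. Since the indices agree, both are unchanged. Let $\rho(p)$ be the finite vector of values which a basis of this annihilator takes on $(\partial_p\Theta)p$. The map $\rho$ is continuous in $L_2(\Omega)$.

\textbf{Step 3.} We show that the derivative of $\Theta$ maps $\mathcal X_2\times L_2(\Omega)$ onto $\mathcal X_2\times\R$. Given $(\Xi,c)$, we look for $U=\Xi+V$. Since $p$ is free, the requirements are
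\[
V'+\bA V=\bB V+\bB\Xi
\]
and prescribed values of $u-\Gamma'\mu$ and $\int\mu$ for $V(T)$. Some $V_*\in\mathcal H$ has these values, because $\mu$ and $u$ can be chosen independently. So we need $V(T)-V_*\in\mathcal T$. Such a $V$ is given by part (1) and Theorem 3.1 with $\zeta=\bP_-V_*-R\,\bP_+V_*$.

Thus $\rho$ is onto, and so is its restriction to the dense subspace $C^1(\overline\Omega)$. Therefore the derivative of $\Theta$ maps $\mathcal X\times C^1(\overline\Omega)$ onto $\mathcal X\times\R$. Lyusternik's theorem states that, at a zero of a $C^1$ map of Banach spaces with a surjective derivative, every vector in the kernel of the derivative is tangent to the zero set. Hence every $U\in\mathcal L(Y)\cap\mathcal X$ with $w(0)\in C^1$ is tangent.

Now let $U\in\mathcal L(Y)$ be arbitrary. Then $\rho(w(0))=0$. Since $\rho$ has finite rank, there are $p_l\in C^1\cap\ker\rho$ which converge to $w(0)$ in $L_2(\Omega)$. The range of $L$ is closed, so the equations $LU_l=-(\partial_p\Theta)p_l$ have solutions $U_l\to U$ in $\mathcal X_2$. By Step 2, $U_l\in\mathcal X$. This proves (2). $\square$

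Assume (4.1) from now on. Let $\mathcal E$ be the set of equilibria $Y_2$ of $\mathcal G_2$ with $m_2(0)\in\mathcal O$. Each $Y_2\in\mathcal E$ has a \emph{partner} $Y_1$, that is, an equilibrium of $\mathcal G_1$ with the same initial and terminal densities. The partner is unique by (4.8). Let $\mathcal E_N$ consist of those $Y_2\in\mathcal E$ for which $1/N\le\psi_1,\phi_1\le N$. We call $Y_2$ \emph{regular} if it is an interior point of some $\mathcal E_N$, relative to $\mathcal E$.

\textbf{Lemma 4.3.} \emph{Regular equilibria are dense in $\mathcal E$. If $Y_2$ is regular, then for each $U_2\in\mathcal L(Y_2)$ there is $U_1\in\mathcal L(Y_1)$ such that}
\begin{equation}
\mu_1(0)=\mu_2(0),\qquad\mu_1(T)=\mu_2(T). \tag{4.10}
\end{equation}
\emph{If $Y_1(0)=Y_2(0)$ for all regular $Y_2$, then also $U_1(0)=U_2(0)$.}

\textbf{Proof.} Let $Y_2^l\in\mathcal E_N$ converge to $Y_2\in\mathcal E$. Consider (4.4) for the partners $Y_1^l$. The integrands are uniformly bounded, and the terminal values $\Gamma_1[m_2^l(T)]$ converge uniformly. Hence a subsequence of $\phi_1^l$ converges uniformly. Then so do $\psi_1^l(0)=m_2^l(0)/\phi_1^l(0)$ and a further subsequence of $\psi_1^l$. The limit is the partner of $Y_2$. Thus $\mathcal E_N$ is closed, and on $\mathcal E_N$ the partner depends continuously on $Y_2$ in the uniform norm.

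The set $\mathcal E=\bigcup_N\mathcal E_N$ is locally closed in a Banach space. By Baire's theorem, regular equilibria are dense.

Let $Y_2$ be an interior point of $\mathcal E_N$, and let $U_2$ be tangent. For small $\varepsilon$ the equilibria $Y_2^\varepsilon$ are regular and lie in $\mathcal E_N$. Put $Z^\varepsilon=Y_1^\varepsilon-Y_1$. We have just seen that $\|Z^\varepsilon\|_\infty\to0$, and (4.8) gives $\max_t\|Z^\varepsilon(t)\|\le C|\varepsilon|$. Hence
\[
\|\mathcal N_{F_1}(t,Y_1^\varepsilon)-\mathcal N_{F_1}(t,Y_1)-\bB_1Z^\varepsilon\|\le C\|Z^\varepsilon\|_\infty\|Z^\varepsilon(t)\|=o(\varepsilon).
\]
Along a subsequence, $Z^\varepsilon/\varepsilon$ and its values at $t=0$ and $t=T$ converge weakly. Passing to the limit in the Duhamel formulas, we get $U_1\in\mathcal L(Y_1)$ with the stated properties. For a general $U_2$, approximate it by tangent elements, as in Lemma 4.2. The corresponding $U_1$ converge by (4.8). $\square$

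\subsection{Proof of Theorem 4.1}

In Steps 1--5, $Y_2$ is an arbitrary regular equilibrium and $Y_1$ is its partner. Constants may depend on them, but not on $\Lambda$ and $D$.

\textbf{Step 1. The diffusion matrix.} Let $\Pi^1,\Pi^2$ be the spectral projectors for $a_1,a_2$. Let $\Lambda\ge D$, where $D$ is large, and take $f\in\Pi^2_{\ge\Lambda+D}L_2(\Omega)$ with $\|f\|=1$. Corollary 3.1 and Lemma 4.2 give $U_2\in\mathcal L(Y_2)$ with
\[
U_2(0)=(f,0)+O(D^{-1/2}),\qquad\|U_2(T)\|\le Ce^{-\Lambda T}.
\]
Let $U_1$ be given by Lemma 4.3. By (4.10),
\[
\mu_1(0)=\phi_2(0)f+O(D^{-1/2}),\qquad\|\mu_1(T)\|\le Ce^{-\Lambda T}.
\]
By (4.7), both $u_1(0)$ and $\Pi^1_{\le\Lambda-D}w_1(0)$ are $O(D^{-1/2})$. Put $h=\phi_2(0)/\phi_1(0)$. Since $w_1=(\mu_1-\psi_1u_1)/\phi_1$, we have $w_1(0)=hf+O(D^{-1/2})$. Therefore
\begin{equation}
\|\Pi^1_{\le\Lambda-D}\,h\,\Pi^2_{\ge\Lambda+D}\|\le CD^{-1/2}. \tag{4.11}
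\end{equation}

Suppose that $a_1\xi\cdot\xi<a_2\xi\cdot\xi$ at some point. Choose a nonzero $\chi\in C_c(\Omega)$ and numbers $s,s'$ such that $a_1\xi\cdot\xi<s<s'<a_2\xi\cdot\xi$ on the support of $\chi$. By Lemma 2.1,
\[
\|\Pi^1_{\le s\tau^2}\,h\,\Pi^2_{\ge s'\tau^2}\chi_\tau\|\to\|h\chi\|>0,
\]
which contradicts (4.11). Hence $a_1\ge a_2$. The assumptions are symmetric in the two games, so $a_1=a_2$. From now on there is a single operator $\A$.

\textbf{Step 2. The initial strategy.} By (4.11), Lemma 2.2 applies with $q=h$ and $\mathcal K=0$. Note that (2.1) is trivial for bounded $\ell$. Hence $h$ is constant, and $h=1$ because $\int\phi_j=1$. Thus
\begin{equation}
Y_1(0)=Y_2(0)\quad\text{for every regular }Y_2. \tag{4.12}
\end{equation}
In particular, $U_1(0)=U_2(0)$ in Lemma 4.3.

\textbf{Step 3. Expansion at $t=0$.} For a fixed density $m$ put
\[
E_j[m]=\frac1{j!}\,\partial_t^j\big(F_1[m]-F_2[m]\big)\big|_{t=0}.
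\]
This is again a function of the form (1.2), with the kernel $(K_1,K_2)$. Fix $k\ge0$ and assume that
\begin{equation}
E_j[m]\text{ is independent of }x\text{ for all }j<k\text{ and all }m\in\mathcal P. \tag{4.13}
\end{equation}
For $k=0$ this is no restriction. Our goal in Steps 3--5 is to show that $E_k[m]$ is independent of $x$ for $m\in\mathcal O$. By Taylor's formula and (4.13),
\begin{equation}
\mathcal N_{F_1}-\mathcal N_{F_2}=t^k\mathcal N_{E_k}+t^{k+1}\mathcal N_{\tilde E}, \tag{4.14}
\end{equation}
where $\tilde E$ is a smooth function of the form (1.2). We claim that
\begin{equation}
\|Y_1(t)-Y_2(t)\|_\infty\le Ct^{k+1}. \tag{4.15}
\end{equation}

Write $Z=Y_1-Y_2=(w,u)$ and $Z'+\bA Z=g=(g_1,g_2)$. Then $Z(0)=0$ and $\|g(t)\|_\infty\le C(\|Z(t)\|_\infty+t^k)$. By iteration in $j=0,\dots,k$, it suffices to show that $\|g(t)\|_\infty\le Ct^j$ implies $\|Z(t)\|_\infty\le Ct^{j+1}$ for $t\le T/2$. For $w$ this follows from the Duhamel formula.

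For $u$, put $P=e^{-t\A}$ and $N=j+2$. Since $u(0)=0$,
\[
Pu(t)=\int_0^te^{-s\A}g_2(s)\,ds=O(t^{j+1}).
\]
The polynomial $1-(1-P)^N$ is divisible by $P$. Hence $u(t)=(1-P)^Nu(t)+O(t^{j+1})$. By (4.2), the norm of $(1-P)^Ne^{-r\A}$ in $C(\overline\Omega)$ is at most $C\min\{1,(t/r)^N\}$. Apply $(1-P)^N$ to
\[
u(t)=e^{-(T-t)\A}u(T)-\int_t^Te^{-(s-t)\A}g_2(s)\,ds.
\]
We obtain
\[
\|(1-P)^Nu(t)\|_\infty\le Ct^N+C\int_t^T\min\Big\{1,\frac{t^N}{(s-t)^N}\Big\}s^j\,ds\le Ct^{j+1}.
\]
This proves (4.15).

Let $\bQ$ be the derivative of $\mathcal N_{E_k}$ at $Y_2(0)$. By (4.5), (4.14) and (4.15), in the operator norm of $\mathcal H$,
\begin{equation}
\|\bB_1(t)-\bB_2(t)-t^k\bQ\|\le Ct^{k+1/2}. \tag{4.16}
\end{equation}

\textbf{Step 4. An integral identity.} Let $\Lambda\ge0$, and let $D$ be large. Consider intervals
\[
I\subset(-\infty,\Lambda-2D],\qquad J\subset[\Lambda+2D,\infty),\qquad\operatorname{diam}(I\cup J)\le C_0D,
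\]
where $C_0$ is fixed. We prove that
\begin{equation}
\|\bP_I\bQ\,\bP_J\|\le CD^{-1/2}. \tag{4.17}
\end{equation}

Take unit vectors $f\in\bP_J\mathcal H$ and $f^*\in\bP_I\mathcal H$. Apply Corollary 3.1 with $\Lambda+D$ and with $\Lambda-D$ in place of $\Lambda$. We get $U_2\in\mathcal L(Y_2)$ and a solution of $\eta'-\bA\eta=-\bB_1^*\eta$ such that
\[
\|U_2(t)-e^{-t\bA}f\|\le CD^{-1/2}e^{-(\Lambda+D)t},\qquad
\|\eta(t)-e^{t\bA}f^*\|\le CD^{-1/2}e^{(\Lambda-D)t}.
\]
Let $U_1$ be given by Lemma 4.3. Then $U_1(0)=U_2(0)$. Also, $\|U_1(T)\|\le C\|U_2(T)\|$ by (4.9) and (4.10). Identity (3.1) for $U_1-U_2$ and $\eta$ gives
\[
\int_0^T\langle(\bB_1-\bB_2)U_2,\eta\rangle\,dt=\langle(U_1-U_2)(T),\eta(T)\rangle=O(e^{-2DT}).
\]
Replace here $\bB_1-\bB_2$, $U_2$ and $\eta$ by $t^k\bQ$, $e^{-t\bA}f$ and $e^{t\bA}f^*$. By (4.16), the error is at most
\[
C\int_0^\infty\big(t^{k+1/2}+D^{-1/2}t^k\big)e^{-2Dt}\,dt\le CD^{-k-3/2}.
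\]
Extending the integral to $(0,\infty)$ adds an exponentially small term. Hence
\[
X=\int_0^\infty t^ke^{t\bA}\bP_I\bQ\,\bP_Je^{-t\bA}\,dt\qquad\text{satisfies}\qquad\|X\|\le CD^{-k-3/2}.
\]

For $\lambda_j\in I$ and $\lambda_l\in J$, the matrix entry of $X$ is $k!\,\bQ_{jl}/(\lambda_l-\lambda_j)^{k+1}$. So $k+1$ applications of the map $X\mapsto X\bA-\bA X$ produce $k!\,\bP_I\bQ\bP_J$. On operators from $\bP_J\mathcal H$ to $\bP_I\mathcal H$ this map has norm at most $C_0D$, since a constant can be subtracted from $\bA$. This proves (4.17).

\textbf{Step 5. The interaction term.} The operator $\bQ$ has the form (4.6), with $E_k$ in place of $F$ and with $t=0$. Write $m_0=m_2(0)$, and let $e=\partial_zE_k$, evaluated at $m_0$. Up to Hilbert--Schmidt operators, the entries of the first column of $\bQ$ are
\[
\bQ^{11}=\hat E_k+m_0e,\qquad\bQ^{21}=-\phi_2(0)^2e.
\]
Note that $\bP_I(w,u)=(\Pi_Iw,\Pi_{-I}u)$.

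For intervals $I,J$ as in Lemma 2.2, let $\Lambda$ be the midpoint of the gap between them, and let $D$ be a quarter of its length. Then (4.17) gives (2.1) for $\bQ^{11}$. By Lemma 2.2, the function $\hat E_k+m_0e$ is constant.

Next, fix $\xi\ne0$ and numbers such that $0<s_1<a\xi\cdot\xi<s_2$ on $\overline\Omega$. Use (4.17) with
\[
I=[-s_2\tau^2,0],\qquad J=[s_1\tau^2,s_2\tau^2],\qquad\Lambda=2D=s_1\tau^2/2 .
\]
We get $\|\Pi_{\le s_2\tau^2}\bQ^{21}\Pi_J\|\to0$ as $\tau\to\infty$. Apply this operator to $\chi_\tau$, where $\chi\in C_c(\Omega)$. The Hilbert--Schmidt part contributes nothing in the limit, because $\chi_\tau\to0$ weakly. By Lemma 2.1, $\phi_2(0)^2e\,\chi=0$. Hence $e=0$.

Therefore $E_k[m_0]$ is independent of $x$. Regular equilibria are dense in $\mathcal E$, and every element of $\mathcal O$ starts an equilibrium. By continuity, $E_k[m]$ is independent of $x$ for all $m\in\mathcal O$. For $k=0$ this completes the proof of the first assertion of the theorem.

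\textbf{Step 6. Assertions (a)--(c).} In case (i) we have obtained (4.13) with $k+1$ in place of $k$. In case (ii), take $m_0\in\mathcal O$, $m\in\mathcal P$ and $x,x'\in\Omega$, and put $m^s=(1-s)m_0+sm$. The function
\[
s\mapsto E_k[m^s](x)-E_k[m^s](x')
\]
is analytic on $[0,1]$ and vanishes for small $s$. So it vanishes at $s=1$, and again (4.13) holds with $k+1$. By induction, (4.13) holds for all $k$. Analyticity in $t$ gives (a).

By (a), $\mathcal N_{F_1}=\mathcal N_{F_2}$. For a regular $Y_2$, the difference $Y_1-Y_2$ therefore satisfies the assumption of Theorem 3.2. It vanishes at $t=0$ by (4.12), so $Y_1\equiv Y_2$. In particular,
\[
\Gamma_1[m_2(T)]=\Gamma_2[m_2(T)].
\]
By density, this equality holds for all $Y_2\in\mathcal E$, which is (b). Hence every $Y_2\in\mathcal E$ solves problem (4.3) for $\mathcal G_1$. The same is true with the two games interchanged. Since $\nabla v=\nabla\log\phi$ and $m=\psi\phi$, this and (4.8) prove (c). $\square$

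\section{Appendix: The Game Behind MFGS (1.1) and Existence of Equilibria}

The state of an agent is the diffusion
\[
dX_t=\big((\nabla\cdot a)(X_t)+\alpha_t\big)\,dt+\sqrt{2a(X_t)}\,dW_t,
\]
reflected at $\partial\Omega$ in the conormal direction. Here $W_t$ is a Wiener process. The agent chooses the control $\alpha$ to maximize
\[
\mathbb E\Big[G[m(T)](X_T)+\int_0^T\Big(F[m(t)](X_t,t)-\tfrac14a^{-1}(X_t)\alpha_t\cdot\alpha_t\Big)dt\Big].
\]
The maximum of $\alpha\cdot\xi-\frac14a^{-1}\alpha\cdot\alpha$ equals $a\xi\cdot\xi$ and is attained at $\alpha=2a\xi$. The Bellman equation and the Fokker--Planck equation for the feedback $2a\nabla v$ thus form system (1.1), compare \cite[section 5]{KA}. The next statement is of a standard type. We include it to show that the existence assumption of Theorem 4.1 holds for a wide class of games.

\textbf{Theorem 5.1.} \emph{Let $F$ and $G$ be bounded on the set $|y|\le\max|K|$, $z>0$. Then every $m_0\in\mathcal P$ starts an equilibrium.}

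\textbf{Proof.} Given positive $\bar\psi,\bar\phi\in C(\overline Q_T)$, put $\bar m=\bar\psi\bar\phi/\int\bar\psi\bar\phi$. By (1.3) and the boundedness of $G$, the equation
\[
g=G\Big(x,\int_\Omega K(x,x')\bar m(x',T)\,dx',\ e^g\bar\psi(x,T)\Big)
\]
has a unique root $g(x)$. This root is a bounded continuous function of $x$, of the integral and of $\bar\psi(x,T)$. Solve in turn the linear problems
\[
\phi'-\A\phi=-F[\bar m]\phi,\quad\phi(T)=e^g;\qquad
\psi'+\A\psi=F[\bar m]\psi,\quad\psi(0)=m_0/\phi(0).
\]
By the maximum principle, $1/C\le\phi,\psi\le C$, where $C$ does not depend on $\bar\psi,\bar\phi$. By (4.2), $\psi(0)$ is bounded in $C^1$. Hence $\psi$ lies in a fixed compact convex set of positive functions in $C(\overline Q_T)$.

If $\bar\psi$ belongs to this set, then the functions $g$ are equicontinuous. So $\phi$ also lies in a fixed compact convex set of positive functions. The map $(\bar\psi,\bar\phi)\mapsto(\psi,\phi)$ is continuous, and it has a fixed point by Schauder's theorem. Since $\int\psi\phi=1$ for all $t$, the pair $v=\log\phi$, $m=\psi\phi$ is an equilibrium. $\square$

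\end{document}
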